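# Zariski Geometries and Colliding Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hrushovski and Zilber that a very ample Zariski geometry is a smooth algebraic curve. The field is obtained in one step, from the limiting shapes of triples of colliding points.

## 1. Introduction

A coordinatization theorem recovers a field from a geometry in which no algebra is given. Hrushovski and Zilber found such a theorem for the Zariski topologies on the powers of a curve. It was announced in [HZ1] and proved in [HZ2]. The definitions are recalled in §2.

**Theorem 1.** *Every very ample Zariski geometry is isomorphic to the geometry of a smooth curve $Y$ over an algebraically closed field $F$. The pair $(F,Y)$ is unique up to an isomorphism of fields followed by an isomorphism of curves.*

The proofs in [HZ2] and [Z] (see also [M]) reach the field in two stages. They introduce tangency of plane curves and extract a group from composition modulo tangency. They then run a second tangency argument over that group. Rabinovich [R] and Castle [Ca] have one-stage constructions, but these work inside a given field and use its slopes.

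We start from a different observation. Cut the lines $x=s+u_i(y-t)$ through $(s,t)$ by a horizontal line at height $y$, and let $y$ tend to $t$. The points $x_i$ collide, but the ratios
$$\frac{x_k-x_i}{x_j-x_i}=\frac{u_k-u_i}{u_j-u_i}$$
survive. For $n$ points these ratios have transcendence degree $n-2$, the deficit being the dimension of the affine group. In an ample Zariski geometry, two applications of the dimension theorem produce a substitute for the ratio. The bound $n-2$ holds because dimension drops under a proper specialization, and it leads directly to a field.

The proof therefore needs no tangency relation, composition of curves, auxiliary group, or indiscernible arrays. In the remaining steps, specializations take the place of manifolds, intersection multiplicities, and the analysis of covers. The argument is the same in every characteristic and does not assume completeness.

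Everything about Zariski geometries is proved here from the axioms. Besides textbook stability theory and algebraic geometry, we quote two general results, stated in §3. One is Hrushovski's field configuration theorem, which holds in every strongly minimal set. The other is Poizat's theorem on interpretable fields, needed only for uniqueness.

## 2. Zariski geometries

The dimension of a Noetherian space is the supremum of the lengths of chains of irreducible closed subsets. For $C\subseteq A\times B$ we write $C(a)\subseteq B$ and $C^b\subseteq A$ for the fibres. A property holds for *general* points of an irreducible set if it holds outside a proper closed subset.

**Definition 1.** A *Zariski geometry* is an infinite set $X$ with a Noetherian topology on each $X^n$, subject to the following axioms.

- **(Z0)** A map $X^n\to X^m$ is continuous if each of its components is a coordinate or a constant. The diagonals $x_i=x_j$ are closed.
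- **(Z1)** The projection of a nonempty closed set contains a nonempty open subset of its closure.
- **(Z2)** $X$ is irreducible. If $C\subseteq X^n\times X$ is closed, the fibres $C(a)$ other than $X$ have bounded finite size.
- **(Z3)** If $V$ is closed and irreducible, each component of its intersection with a diagonal has dimension at least $\dim V-1$.

An *isomorphism* is a bijection inducing homeomorphisms on all powers.

**Definition 2.** A *plane curve* is an irreducible closed subset of $X^2$ of dimension 1. Let $E\subseteq X^n$ and $C\subseteq E\times X^2$ be closed and irreducible, with $C(e)$ a plane curve for general $e$. Consider the following conditions.

- **(i)** For general $(a,b)\in X^2\times X^2$, some plane curve $C(e)$ contains both $a$ and $b$.
- **(ii)** If $a,b\in X^2$ are distinct, then $C^a\ne C^b$.

The geometry is *ample* if some such family satisfies (i), and *very ample* if some such family satisfies both.

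By (Z0), points are closed, as are fibres and products of closed sets. A product $V\times W$ of irreducible closed sets is irreducible. Indeed, if closed sets $Z_1,Z_2$ cover it, then the closed sets $\{a\in V: W\subseteq Z_i(a)\}$ cover $V$.

Applied to $V\times\{c\}$, axiom (Z3) also governs an equation $x_i=c$. By iteration, $r$ equations of the forms $x_i=x_j$ or $x_i=c$ cut $V$ in components of dimension at least $\dim V-r$. In particular, $\dim V\le |I|$ whenever the projection of $V$ to a set $I$ of coordinates has a finite nonempty fibre.

**Lemma 1.** *Let $V$ be closed and irreducible, and let $I$ be maximal such that $V$ projects densely to $X^I$. Then the general fibre of this projection is finite, and $\dim V=|I|$.*

*Proof.* For $j\notin I$, the projection of $V$ to $X^{I\cup\{j\}}$ lies in a proper closed set. By (Z2), the general fibre of that set over $X^I$ is finite. This gives the first assertion, and hence $\dim V\le|I|$.

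Conversely, we show by induction on $|I|$ that a dense projection to $X^I$ forces $\dim V\ge |I|$. By (Z1) the image contains a nonempty open set. Choose $i\in I$ and $c$ so that this open set meets $\{x_i=c\}$. Then $V\cap\{x_i=c\}$ is a proper closed subset of $V$, and one of its components projects densely to $X^{I\setminus\{i\}}$. ∎

**Lemma 2.** *Projections of constructible sets (Boolean combinations of closed sets) are constructible.*

*Proof.* Let $V'\subsetneq V\subseteq X^{n+1}$ be closed, with $V$ irreducible, and let $W$ be the closure of the projection of $V$ to $X^n$. By Noetherian induction it suffices to find a nonempty open subset of $W$ in the projection of $V\setminus V'$.

If $V=W\times X$, only the proper closed subset $\{a:V'(a)=X\}$ is missed. Otherwise $Z=\{a:V(a)=X\}$ is a proper closed subset of $W$. Choose $I$ for $W$ as in Lemma 1. Since $\dim Z<|I|$, the set $Z$ does not project densely to $X^I$. So the general fibre of $V\to X^I$ is finite, and $\dim V'<\dim V\le|I|$. Thus $V'$ does not project densely to $W$, and (Z1) finishes the proof. ∎

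## 3. Strongly minimal sets

Regard $X$ as a structure with a predicate for each closed set. It eliminates quantifiers by Lemma 2, and is strongly minimal by (Z2). We work in a large saturated elementary extension $X^*$, with imaginaries. Every element of $X$ is named, and *definable* means definable over $X$ unless other parameters are mentioned.

We write $\operatorname{rk}$ for Morley rank and $\equiv$ for equality of types. A *generic* point of a definable set is a point of maximal rank in $X^*$. We use freely the additivity and definability of rank, uniform finiteness, stationarity, and canonical bases [Pi, Chapter 1].

The *locus* of a tuple $a$ from $X^*$ is the smallest closed set whose predicate it satisfies. It is irreducible and determines the type of $a$. Every irreducible closed set is a locus. A subtuple $a_I$ is algebraically independent exactly when its locus is $X^I$, so by Lemma 1 the locus of $a$ has dimension $\operatorname{rk}a$.

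**Fact A** (Hrushovski). *Work over any small set of parameters. Let $g_1,g_2,g_3$ have rank 2 and $a_1,a_2,a_3$ have rank 1. Suppose that, whenever $\{i,j,k\}=\{1,2,3\}$:*

- *(a) $g_k\in\operatorname{acl}(g_i,g_j)$ and $a_k\in\operatorname{acl}(g_i,a_j)$;*
- *(b) every triple among the six is independent, except $\{g_1,g_2,g_3\}$ and the three of the form $\{g_i,a_j,a_k\}$;*
- *(c) the canonical base of $\operatorname{stp}(a_j,a_k/g_i)$ has rank 2.*

*Then $X^*$ interprets a strongly minimal algebraically closed field.*

This combines the group configuration theorem [Pi, §5.4] with the classification of groups acting on a strongly minimal set [Po, Theorem 3.27]. The parameters of the field can be taken in $X$. Indeed, defining a field of rank 1 is a first-order condition on the parameters, and such a field is strongly minimal and algebraically closed by Macintyre's theorem [Po, §3.1].

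**Fact B** (Poizat [Po, Theorem 4.15]). *An infinite field interpretable in a pure algebraically closed field $F$ is definably isomorphic to $F$.*

Our criterion for a field is the following.

**Proposition 1.** *Let $e_1,e_2,\dots$ be a Morley sequence over $B=\operatorname{acl}(B)$. For each set $I$ of three indices, let $c_I$ be the value at $(e_i:i\in I)$ of a fixed symmetric $B$-definable function. Suppose that $c_I\notin B$, and that*
$$\operatorname{rk}(c_I: I\subseteq J\,/\,B)\le |J|-2\qquad(3\le|J|<\infty). \tag{1}$$
*Then $X$ interprets a strongly minimal algebraically closed field.*

*Proof.* Work over $B$. First, $c_{ijk}\notin\operatorname{acl}(e_l:l\ne k)$. Otherwise independence puts $c_{ijk}$ in $\operatorname{acl}(e_i,e_j)$, and symmetry puts it in $\operatorname{acl}(e_i,e_k)$ and $\operatorname{acl}(e_j,e_k)$ as well. These three sets intersect in $B$.

Write $\langle J\rangle=\operatorname{acl}(c_I:I\subseteq J)$. For any pair $P\subseteq J$, the elements $c_{P\cup\{k\}}$ with $k\in J\setminus P$ are independent, by the preceding paragraph. By (1) they form a basis of $\langle J\rangle$. Hence $\langle J\rangle$ has rank $|J|-2$, and
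$$\langle J\cup J'\rangle=\operatorname{acl}(\langle J\rangle,\langle J'\rangle)\quad\text{if } |J\cap J'|\ge2. \tag{2}$$

Let $g_1,g_2,g_3$ be bases of $\langle3456\rangle,\langle1256\rangle,\langle1234\rangle$, and put
$$a_1=c_{127},\qquad a_2=c_{347},\qquad a_3=c_{567}.$$
Condition (a) of Fact A follows from (2). For (b), each triple $g_i,g_j,a_l$ generates $\langle1234567\rangle$, which has rank 5. In the remaining triples $g_i,a_j,a_i$ and $a_1,a_2,a_3$, each term after the first involves a new index.

For (c) we may take $i=3$. The pairs $(c_{127},c_{347})$ and $(c_{128},c_{348})$ realize the same strong type over $g_3$, and it has rank 1. If $\gamma\in\operatorname{acl}(g_3)$ is its canonical base, these four elements have rank at most $\operatorname{rk}\gamma+2$. But they generate $\langle1278\rangle$ and $\langle3478\rangle$, hence $\langle123478\rangle$, which has rank 4. So $\operatorname{rk}\gamma=2$. ∎

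## 4. Specializations

For tuples from $X^*$, write $a\to a'$ if $a'$ lies in the locus of $a$. We call $a'$ a *limit* of $a$. Three rules govern this relation.

- **(S1)** It is transitive, passes to corresponding subtuples, and depends only on $\operatorname{tp}(a)$ and $\operatorname{tp}(a')$. If $a\to a'$, then either $a\equiv a'$ or $\operatorname{rk}a'<\operatorname{rk}a$. In the second case the specialization is *proper*.
- **(S2)** If $a\to a'$ and $b\to b'$, with $a$ and $b$ independent, then $ab\to a'b'$.
- **(S3)** Suppose $a\to a'$, where $a'$ satisfies $r$ given equations $x_i=x_j$. Then some $a''$ satisfies these equations, with $a\to a''\to a'$ and $\operatorname{rk}a''\ge\operatorname{rk}a-r$.

Rule (S1) is immediate. In (S2), the locus of $ab$ has full dimension in the irreducible product of the two loci, so equals it. For (S3), cut the locus of $a$ by the equations and take a generic point of a component containing $a'$.

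**Lemma 3.** *Let $z$ consist of $k$ independent generic elements. Suppose $zb\to z'b'$ and $zc\to z'c'$, where $c\in\operatorname{acl}(z)$ and $\operatorname{rk}z'\ge k-1$. Then $zb\tilde c\to z'b'c'$ for some conjugate $\tilde c$ of $c$ over $z$.*

*Proof.* Take a copy $z_1c_1$ of $zc$ independent from $zb$. Then $(z,b,z_1,c_1)\to(z',b',z',c')$. Apply (S3) to the $k$ equations $z=z_1$. This gives an intermediate tuple $(z'',b'',z'',c'')$ of rank at least $\operatorname{rk}(zb)$.

Now $\operatorname{rk}z''$ is $k$ or $k-1$. In both cases (S1), applied to $zc\to z''c''$, gives $c''\in\operatorname{acl}(z'')$. Thus $\operatorname{rk}(z''b'')\ge\operatorname{rk}(zb)$, and so $z''b''\equiv zb$. In particular $\operatorname{rk}z''=k$, whence $z''c''\equiv zc$. Move $z''b''$ to $zb$ by an automorphism. ∎

**Lemma 4.** *Suppose $ab\to a'b'$ and $\operatorname{rk}a'=\operatorname{rk}a$.*

- *(a) If $c,\tilde c\in\operatorname{acl}(a)$ and $ac\tilde c\to a'c'c'$, then $c=\tilde c$.*
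- *(b) For each $c'\in\operatorname{acl}(a')$ there is $c\in\operatorname{acl}(a)$ with $abc\to a'b'c'$. Likewise, for each $c\in\operatorname{acl}(a)$ there is such a $c'$.*

*Proof.* The specialization in (a) preserves rank, hence type. For (b), choose $a\gamma\equiv a'\gamma'$, where $\gamma'$ lists the conjugates of the given $c'$ over $a'$, or $\gamma$ lists those of the given $c$ over $a$. Lemma 3, with $z$ a basis of $a$, gives $(a,b,\tilde a,\tilde\gamma)\to(a',b',a',\gamma')$ with $\tilde a,\tilde\gamma\in\operatorname{acl}(a)$. Omitting $b$, this preserves rank and hence type. So $\tilde a=a$, and $\tilde\gamma$ is a rearrangement of $\gamma$. ∎

## 5. The field structure

Fix a family $C\subseteq E\times X^2$ satisfying (i).

**Proposition 2.** *$X$ interprets a strongly minimal algebraically closed field.*

The proof occupies this section.

**1. Generic curves.** The set $C$ projects densely to $E$ and to $X^2$. A constructible subset of a plane curve is finite or cofinite, so by uniform finiteness $C(e)$ is strongly minimal for generic $e$. The generic points of $C$ are the pairs $(e,o)$ with $e$ generic in $E$ and $o\in C(e)\setminus\operatorname{acl}(e)$.

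**Lemma 5.** *If a definable set $D\subseteq C$ contains the generic points of $C$, then $D^a$ is dense in $C^a$ for general $a\in X^2$.*

*Proof.* The general fibre of $C\setminus D$ over $X^2$ is empty or has dimension less than $\dim C-2$. By (Z3), every component of $C^a$ has dimension at least $\dim C-2$. ∎

**Lemma 6.** *If $e$ is generic and $o,\tilde o$ are independent generic points of $C(e)$ over $e$, then $\operatorname{rk}(o,\tilde o)=4$.*

*Proof.* We have $\operatorname{rk}o=2$. If the lemma fails, then $\tilde o\in Z(o)$ for a definable family of sets $Z(a)$ of rank at most 1. It follows that $C(e)\setminus Z(o)$ is finite. Let $D$ consist of the pairs $(e,a)\in C$ with $C(e)\setminus Z(a)$ finite and $e$ in a fixed dense open set parametrizing plane curves.

Take a general $a\in X^2$, and let $\Gamma_1,\dots,\Gamma_r$ be the one-dimensional components of the closure of $Z(a)$. The condition "$C(e)$ contains some $\Gamma_i$" is closed in $e$ and holds on $D^a$. By Lemma 5 it holds on $C^a$. So every plane curve of the family through $a$ is one of the $\Gamma_i$, contrary to (i). ∎

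Fix such $e,o,\tilde o$, and write $o=(s,t)$. Neither $s$ nor $t$ is algebraic over $e$, since otherwise $o$ and $\tilde o$ would share a coordinate. Choose a subtuple $d$ of $e$ so that $(d,o,\tilde o)$ is a basis of $(e,o,\tilde o)$. Then $\operatorname{rk}(e,o)=|d|+3$, so $(d,s,t,u)$ is a basis of $(e,o)$ for some coordinate $u$ of $e$. Put $\tau=(d,t)$ and $m=|\tau|$.

**2. A collision.** Let $e_1,e_2,\dots$ be a Morley sequence in $\operatorname{stp}(e/\tau,s)$, and let $u_i$ be the coordinate of $e_i$ corresponding to $u$. Let $y$ be generic over all these elements. By (S2) we may specialize $y$ to $t$ and fix the rest. The part $(e_i,y)\to(e_i,t)$ preserves rank, and $s\in\operatorname{acl}(e_i,t)$. So for any $n$, Lemma 4 provides $x_i\in\operatorname{acl}(e_i,y)$ with
$$(\tau,s,y,e_1,\dots,e_n,x_1,\dots,x_n)\to(\tau,s,t,e_1,\dots,e_n,s,\dots,s). \tag{3}$$
The point $(x_i,y)$ is generic on $C(e_i)$ over $(e_i,o)$. Hence $e_i\in\operatorname{acl}(\tau,s,y,x_i)$, by the choice of $d$.

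For $n=3$, write (3) as $R\to R'$. Both $(\tau,s,y,u_1,u_2,u_3)$ and $(\tau,s,y,x_1,x_2,x_3)$ are bases of $R$. Thus
$$\operatorname{rk}R=m+5,\qquad \operatorname{rk}R'=m+4.$$

**3. The shape of a triple.** Let $w$ be a pair generic over everything chosen so far. The next lemma supplies the substitute for the ratio. The idea is to cut out the same three points by a second pencil of curves.

**Lemma 7.** *There are elements $c,c'$ with $(R,w,c)\to(R',w,c')$ such that*
$$c\in\operatorname{acl}(\tau,w,x_1,x_2,x_3),\qquad c'\in\operatorname{acl}(\tau,s,w,e_1,e_2,e_3)\setminus\operatorname{acl}(\tau,s,w).$$

*Proof.* Two independent copies of $R$ specialize to $(R,R)$. Apply (S3) to the $m+3$ equations identifying their coordinates $\tau,x_1,x_2,x_3$. We obtain $(R_1,R_2)\to(R,R)$, where $R_1$ and $R_2$ share these coordinates and $\operatorname{rk}(R_1,R_2)\ge m+7$. Since $R\to R_i\to R$, each $R_i\equiv R$.

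Now apply (S3) to $(R_1,R_2)\to(R',R')$ and the single equation $x_1=x_2$. This gives
$$(R_1,R_2)\to(R_1',R_2')\to(R',R'),\qquad \operatorname{rk}(R_1',R_2')\ge m+6.$$
Both specializations $R_i\to R_i'$ are proper, so $R_i'\equiv R'$ by (S1). In particular $R_1'$ and $R_2'$ also share the coordinate $s$, which now equals $x_1$.

Thus $R_2'$ is algebraic over $R_1'$ together with its own three $u$-coordinates. As $\operatorname{rk}(R_2'/R_1')\ge2$, two of these coordinates form a pair $w'$ generic over $R_1'$. Call the third $c'$, and let $w_0,c$ be the corresponding coordinates of $R_2$.

The specialization $(R_1,w_0)\to(R_1',w')$ is proper and its limit has rank $m+6$. So $w_0$ is generic over $R_1$. Applying an automorphism to each side, we may assume $(R_1,w_0)=(R,w)$ and $(R_1',w')=(R',w)$.

The subtuple $(\tau,w,x_1,x_2,x_3)$ of $R_2$ has full rank $m+5$, so $c$ is algebraic over it. Hence $\operatorname{rk}(R,w,c)=m+7$, and (S1) gives $c'\in\operatorname{acl}(R',w)$. Finally, $(\tau,s,w,c')$ is independent because $R_2'\equiv R'$. ∎

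**4. All triples at once.** Put $B=\operatorname{acl}(\tau,s,w)$. The $e_i$ form a Morley sequence over $B$. For a set $I$ of three indices, let $S_I$ be the set of all $\gamma$ such that
$$(\tau,s,w,e_i,e_j,e_k,\gamma)\equiv(\tau,s,w,e_1,e_2,e_3,c')$$
for some ordering $i,j,k$ of $I$. This set is finite and nonempty. Its code $c_I$ is a symmetric $B$-definable function of $(e_i:i\in I)$, and $c_I\notin B$. By Proposition 1 it remains to prove (1), and we may take $J=\{1,\dots,n\}$.

We enlarge the specialization (3) step by step, once for each $I\subseteq J$ and each $\gamma\in S_I$. Let $i,j,k$ be an ordering that witnesses $\gamma\in S_I$. The independent tuple $z=(\tau,s,y,u_i,u_j,u_k,w)$ loses exactly one in rank under (3), with $w$ held fixed. Move $(R,w,c)$ by an automorphism so that its basis $(\tau,s,y,u_1,u_2,u_3,w)$ becomes $z$. Lemma 3 then lets us adjoin
$$(\tilde e_i,\tilde e_j,\tilde e_k,\tilde x_i,\tilde x_j,\tilde x_k,\tilde c)\to(e_i,e_j,e_k,s,s,s,\gamma),$$
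where the left side, together with $\tau,s,y,w$, has the type of $(R,w,c)$.

For $l\in I$, Lemma 4(a) over $(\tau,s,u_l)$ gives $\tilde e_l=e_l$. The same lemma over $(e_l,y)$ then gives $\tilde x_l=x_l$. Therefore $\tilde c\in\operatorname{acl}(\tau,w,x_i,x_j,x_k)$.

When all these elements $\tilde c$ have been adjoined, discard $s$, $y$ and the $e_i$. What remains is
$$(\tau,w,x_1,\dots,x_n,\text{ all }\tilde c)\to(\tau,w,s,\dots,s,\text{ all }\gamma).$$
The left side has rank $m+2+n$. The specialization is proper, so the right side has rank at most $m+1+n$. Subtracting $\operatorname{rk}(\tau,s,w)=m+3$ gives (1). This proves Proposition 2. ∎

## 6. Purity of the field

Let $F$ be the field interpreted in $X$, and $F^*$ its extension in $X^*$.

**Proposition 3.** *Every definable subset of $F^n$ is constructible in the sense of algebraic geometry.*

We first extend specializations to $F^*$, and then count points of intersection.

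**1. Places.** A generic element of $F^*$ is definable from a tuple in $X^*$. It is therefore interalgebraic with one coordinate of that tuple over the preceding ones. This gives a finite-to-finite correspondence between cofinite subsets of $X^*$ and $F^*$, and its parameters may be taken in $X$. Some elementary symmetric function of the values of this correspondence is generically nonconstant. So there is a definable $h:X\to F$ taking generic elements to generic elements. Each element of $F^*\setminus F$ has a finite nonempty preimage under $h$.

**Definition 3.** A *place* is a partial map $\pi:X^*\to X^*$ with small domain such that:

- $a\to\pi a$ for each finite tuple $a$ in the domain;
- if $\operatorname{rk}\pi a=\operatorname{rk}a$, then the domain contains $\operatorname{acl}(a)\cap X^*$;
- the range has infinite rank.

Every specialization extends to a place. First adjoin infinitely many independent generic elements, each sent to itself. Then take a maximal extension whose domain lies in the algebraic closure of the resulting domain. If $\operatorname{rk}\pi a=\operatorname{rk}a$ and $c\in\operatorname{acl}(a)$, Lemma 4 extends every finite part of $\pi$ containing $a$ to $c$. Only finitely many values are possible, so one of them serves for all finite parts. Hence $c$ is in the domain.

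Given a place, put $\Lambda=\{(h(x),h(\pi x)):x\in\operatorname{dom}\pi,\ \pi x\notin X\}$.

**Lemma 8.** *There are a local $F$-algebra $\mathcal O\subseteq F^*$ and an $F$-homomorphism $\pi:\mathcal O\to F^*$, with kernel the maximal ideal, such that $\Lambda=\{(v,\pi v):v\in\mathcal O,\ \pi v\notin F\}$.*

*Proof.* A place is elementary on $\operatorname{acl}(a)\cap X^*$ whenever it preserves the rank of $a$. Hence $\Lambda$ is the graph of a function. For the same reason, if $(v_i,v_i')\in\Lambda$, the $v_i'$ are independent, and $r$ is a nonconstant rational function over $F$, then
$$(r(v),r(v'))\in\Lambda. \tag{4}$$

Let $A$ be the set of $\alpha\in F^*\times F^*$ such that $\alpha+(g,g')\in\Lambda$ for all $(g,g')\in\Lambda$ with $g'$ generic over some finite set depending on $\alpha$. Such pairs $(g,g')$ exist because the range of $\pi$ has infinite rank.

The set $A$ is closed under addition. It is closed under negation because $\Lambda=-\Lambda$. By (4) it contains $\Lambda$ and the diagonal of $F$. Thus $A=\Lambda-\Lambda$. If $(0,v')\in A$, then $v'=0$, since $\Lambda$ is a graph. So $A$ is the graph of an additive map.

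Let $(v_1,v_1'),(v_2,v_2')\in\Lambda$, and choose $(g,g')\in\Lambda$ with $g'$ generic over $v_1',v_2'$. Writing $v_1v_2=v_1g+v_1(v_2-g)$ and using (4), we get $(v_1v_2,v_1'v_2')\in A$. Hence $A$ is a ring, and so it is the graph of a homomorphism $\pi:\mathcal O\to F^*$.

Now let $v\in\mathcal O$, and take $g'$ generic over $\pi v$. If $\pi v\notin F$, then (4) applied to $v=(v+g)-g$ gives $(v,\pi v)\in\Lambda$. If merely $\pi v\ne0$, this applies to $vg$. By (4), $vg$ is then a unit of $\mathcal O$, and so is $v$. ∎

**2. Mixed tuples.** For $a$ from $X^*$ and $v$ from $F^*$, write $(a,v)\to(a',v')$ if some place sends $a$ to $a'$ and $v$ to $v'$. By Lemma 8, polynomial equations over $F$ pass to the limit, and we may append any rational function of $v$ over $F$ that is regular at $v'$. Specialization of points of projective space is defined through affine charts; by the same lemma, the choice of chart does not matter.

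**Lemma 9.** *Rules (S1)–(S3), and hence Lemma 3, hold for mixed tuples. In (S3) one may also use polynomial equations over $F$ in the field coordinates. The limits of a given tuple form a definable set. A tuple of independent generic elements specializes to every tuple of the same sorts.*

*Proof.* We apply $h$ to tuples coordinatewise. If $(a,y,x)\to(a',y',x')$ and no coordinate of $y',x'$ lies in $X$, then extending to a place gives
$$(a,\,h(x)-h(y))\to(a',\,h(x')-h(y')). \tag{5}$$

Now let $v,v'$ have length $n$. Take an $n$-tuple $y$ generic over $a,v,a',v'$, and any $x'$ with $h(x')=v'+h(y)$. We claim that
$$(a,v)\to(a',v')\iff (a,y,x)\to(a',y,x')\ \text{ for some $x$ with } h(x)=v+h(y). \tag{6}$$
One direction is (5). For the other, take a place $\pi$ witnessing the left side. Choose $y_0$ in its domain, generic over $(a,v)$, with $\pi y_0$ generic over $(a',v')$. By Lemma 8, the corresponding coordinates of $v+h(y_0)$ and $v'+h(\pi y_0)$ form pairs in $\Lambda$. So $\pi$ matches their preimages under $h$ bijectively. Move $y_0$ to $y$ over $(a,v)$, and $\pi y_0$ to $y$ over $(a',v')$. This proves (6).

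Since $\operatorname{rk}(a,y,x)=\operatorname{rk}(a,v)+n$, rules (S1), (S2) and the last assertion follow from (6). So does definability, because there are finitely many $x$ and the quantifier "for generic $y$" preserves definability.

For (S3), treat an equation $Q(v)=0$ by appending $Q(v)$ as a coordinate $v_l$. Then $v_l'=0$, so we may take $x_l'=y_l$ and impose $x_l=y_l$ on the right side of (6). The resulting intermediate tuple $(a'',y'',x'')$ yields $(a'',h(x'')-h(y''))$. By (5) this is the required intermediate specialization, and its rank is at least $\operatorname{rk}(a'',y'',x'')-|y|$. ∎

**Lemma 10.** *Let $z$ be a mixed tuple of independent generic elements, and $z'$ any tuple of the same sorts. Let $v\in\operatorname{acl}(z)$ be a nonzero vector over $F^*$. Then $(z,\lambda v)\to(z',v')$ for some scalar $\lambda$ and some $v'\ne0$.*

*Proof.* We may assume that $z$ and $z'$ are independent. Take $\lambda$ generic over both. By (S2), $(z,v,\lambda)\to(z,v,0)$. Hence
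$$(z,\lambda v,z')\to(z,0,z')\to(z',0,z').$$
Apply (S3) to the $|z|$ equations $z=z'$. We get an intermediate tuple $(z'',v'',z'')$ of rank at least $\operatorname{rk}z'+1$, with $z''\equiv z'$. Therefore $v''\neq0$. Move $z''$ to $z'$. ∎

**3. Counting intersections.** For a definable $\Gamma\subseteq F^2$ of rank at most 1, let $\delta(\Gamma)$ be the number of its points on a generic line. This number is finite.

**Lemma 11.** *A definable strongly minimal $\Gamma\subseteq F^2$ differs by a finite set from an irreducible algebraic curve of degree $\delta(\Gamma)$.*

*Proof.* Let $\mathfrak p\subseteq F[x,y]$ be the prime ideal of a generic point of $\Gamma$. Let $V_n$ be the space of polynomials of degree at most $n$, and $H(n)$ the codimension of $V_n\cap\mathfrak p$ in it. A polynomial of degree at most $n$ has finitely many zeros on $\Gamma$ unless it lies in the span of $V_n\cap\mathfrak p$. This is true over $F$, and so over $F^*$. Let $N$ be the number of zeros on $\Gamma$ of a generic polynomial of degree $n$. We claim that
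$$H(n)-1\le N\le n\,\delta(\Gamma). \tag{7}$$

For the lower bound, take $H(n)-1$ independent generic points of $\Gamma$. Let $P$ be generic among the polynomials of degree at most $n$ vanishing at them. These form a space of dimension greater than $\dim(V_n\cap\mathfrak p)$, so $P$ has finitely many zeros on $\Gamma$. The chosen points are thus algebraic over $P$. Additivity gives $\operatorname{rk}P\ge\dim V_n$, so $P$ is generic.

For the upper bound, let $P$ be generic, with zeros $z_j=(x_j,y_j)$ on $\Gamma$. Let $P'=L_1\cdots L_n$, where the $L_i$ are independent generic linear polynomials. Apply Lemma 10 to $P$, $P'$ and $v=\bigotimes_j(1,x_j,y_j)$. Some entry of $\lambda v$ has nonzero limit. Dividing by it the entries whose index differs only in the $j$th factor, we obtain simultaneous limits $\zeta_j\in\mathbf P^2$ of all the $z_j$.

Each $\zeta_j$ lies on some line $L_i$, so it is not an $F$-point. Since $\operatorname{rk}z_j\le1$, rule (S1) gives $\zeta_j\equiv z_j$. Thus $\zeta_j$ is an affine point of $\Gamma\cap\bigcup L_i$, a set with at most $n\delta(\Gamma)$ elements.

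It remains to see that the $\zeta_j$ are distinct. Suppose $\zeta_1=\zeta_2=\zeta\in L_1$. No other $L_i$ contains $\zeta$, because two of the lines meet in a point of rank 2. Write
$$0=P(z_2)-P(z_1)=A_1(x_2-x_1)+A_2(y_2-y_1),$$
where $A_1,A_2$ are the usual divided differences. They are polynomials in $P,z_1,z_2$, and their limits are the partial derivatives of $P'$ at $\zeta$. These derivatives are a nonzero multiple of the coefficients of $x,y$ in $L_1$. Hence the slope $\mu=-A_1/A_2$ of the line $z_1z_2$ specializes to the slope $\mu'$ of $L_1$:
$$(z_1,z_2,\mu)\to(\zeta,\zeta,\mu').$$
The left side has rank at most 2. The right side determines the generic line $L_1=0$, so has rank at least 2. By (S1) the two sides have the same type, although $z_1\ne z_2$. This contradiction proves (7).

By (7), $H$ grows at most linearly, so $\mathfrak p\ne0$. As $\mathfrak p$ is not maximal, $\mathfrak p=(Q)$ with $Q$ irreducible. Then $H(n)=n\deg Q+O(1)$, and so $\deg Q\le\delta(\Gamma)$.

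Partition the curve $Q=0$ into definable strongly minimal sets $\Gamma_i$. The inequality just proved gives $\deg Q\le\delta(\Gamma_i)$ for each $i$, while $\sum\delta(\Gamma_i)\le\deg Q$. So there is only one piece, and $\deg Q=\delta(\Gamma)$. ∎

*Proof of Proposition 3.* In a definable family of subsets of $F^2$ of rank at most 1, $\delta$ is bounded. By Lemma 11, each member differs by a finite set from the zero set of a nonzero polynomial of bounded degree. This is a first-order statement, so it persists for parameters in $X^*$. Taking complements of sets of rank 2, we see that every subset of $(F^*)^2$ definable with parameters is constructible. This covers $n\le2$.

Let $S\subseteq F^{n-2}\times F^2$ be definable, with $n\geq 3$. For $v\in(F^*)^{n-2}$, the fibre $S(v)$ is constructible. By elimination of imaginaries for algebraically closed fields, it has a canonical parameter in $F^*$, and this lies in $\operatorname{dcl}(v)$. By compactness, $F^{n-2}$ splits into finitely many definable pieces, on each of which $S(v)$ is given by one field formula whose parameters are definable functions of $v$. The graphs of these functions lie in $F^{n-1}$. By induction they and the pieces are constructible, and hence so is $S$. ∎

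## 7. The curve

We now assume that the family $C$ also satisfies (ii), and complete the proof of Theorem 1.

**1. Very ampleness.** Condition (ii) is used only in the following lemma.

**Lemma 12.** *Some definable map $\varphi:X\to F^n$ is injective outside a finite set.*

*Proof.* Choose $n$ and $\varphi$ so that the fibre through a generic point is as small as possible. It is finite, because $h$ is a candidate. Take $e$, $o=(s,t)$, $\tilde o$ and $d$ as in §5, and suppose $\varphi(\tilde s)=\varphi(s)$. We claim that $(\tilde s,t)\in C(e)$.

The elements $s,\tilde s$ are interalgebraic. By minimality, every definable map from $X$ to a power of $F$ agrees on them. The tuple $b=(d,t,\tilde o)$ is independent from $(s,\tilde s)$, so its type over them is finitely satisfiable in $X$. Consequently $f(s,b)=f(\tilde s,b)$ for every definable $f$ with values in a power of $F$.

The tuple $\ell=h(e)$ is interalgebraic with $e$, hence algebraic over $(s,b)$. Its finite set of conjugates over $(s,b)$ is coded by a tuple $f(s,b)$ in $F^*$. An automorphism $\sigma$ taking $(s,b)$ to $(\tilde s,b)$ therefore preserves this set. After composing with an automorphism over $(s,b)$, we may assume $\sigma\ell=\ell$. Then $\operatorname{acl}(\sigma e)=\operatorname{acl}(e)$.

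The strongly minimal sets $C(e)$ and $C(\sigma e)$ share the point $\tilde o\notin\operatorname{acl}(e)$, so they differ by a finite set. The point $\sigma o=(\tilde s,t)$ lies on $C(\sigma e)$ and is not algebraic over $e$. It thus lies on $C(e)$, as claimed.

Apply Lemma 5 to the set of $(e,s,t)\in C$ for which the claim holds for all $\tilde s$ in the fibre of $\varphi$ through $s$. For general $(s,t)\in X^2$ we obtain
$$\varphi(\tilde s)=\varphi(s)\ \Longrightarrow\ C^{(s,t)}\subseteq C^{(\tilde s,t)}.$$
If the generic fibre of $\varphi$ had two points, we could choose distinct $s,\tilde s\in X$ in one fibre, and $t\in X$, with both $(s,t)$ and $(\tilde s,t)$ general. Then $C^{(s,t)}=C^{(\tilde s,t)}$, contrary to (ii). ∎

By Proposition 3, $\varphi(X)$ is an irreducible algebraic curve up to a finite set. Let $\bar Y$ be its smooth projective model. We may regard $\varphi$ as a definable bijection between cofinite subsets of $X$ and $\bar Y$.

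**2. The exceptional points.** Let $a\in X^*$ be generic and $x\in X$. By Lemma 10, $(a,\varphi a)\to(x,\xi)$ for some point $\xi$ of $\bar Y$. By (S1), $\xi$ is an $F$-point. If $\xi_1,\xi_2$ are two such limits, Lemma 3 gives $(a,\varphi a,\varphi a)\to(x,\xi_1,\xi_2)$, so $\xi_1=\xi_2$.

By Lemma 9, the limits of $(a,\varphi a)$ therefore form the graph of a definable map $\iota:X\to\bar Y$. It agrees with $\varphi$ at $a$, hence outside a finite set. Applying Lemma 3 to each generic coordinate in turn, we get
$$b\to b'\in X^m\ \Longrightarrow\ (b,\iota b)\to(b',\iota b'). \tag{8}$$

It follows that $\iota:X^m\to\bar Y^m$ is continuous. Indeed, let $Z\subseteq \bar Y^m$ be Zariski closed. Every point $b'$ in the closure of the definable set $\iota^{-1}Z$ is a limit of some $b$ with $\iota b\in Z$, and (8) gives $\iota b'\in Z$.

**3. The closed sets.** For the converse we lift curves from $\bar Y^m$ to $X^m$.

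**Lemma 13.** *Let $T\subseteq\mathbf A^n$ be a smooth irreducible curve and $\nu:T\to\bar Y^m$ a morphism, both over $F$. Suppose $\nu(q')=\iota b'$, with $q'\in T(F)$ and $b'\in X^m$. Then there are a generic $q\in T$ and a tuple $b\to b'$ with $\nu(q)=\iota b$.*

*Proof.* The graph of $\nu$ is a smooth curve in the smooth variety $\mathbf A^n\times\bar Y^m$. Near $(q',\iota b')$ it is therefore cut out of that variety by $n+m-1$ polynomial equations.

Let $(q_0,b_0)$ be generic in $F^n\times X^m$. By Lemma 9 and (8), $(q_0,b_0,\iota b_0)\to(q',b',\iota b')$. Applying (S3) to these equations gives an intermediate tuple of rank at least 1. By the definition of $\iota$, it has the form $(q,b,\iota b)$.

The point $(q,\iota b)$ lies in every Zariski neighbourhood of $(q',\iota b')$ defined over $F$, so it lies on the graph. If $q$ were an $F$-point, the tuple would have rank 0, since $\iota$ has finite fibres. So $q$ is generic. ∎

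Suppose $\iota b_1'=\iota b_2'$. Apply Lemma 13 to the diagonal map of an affine neighbourhood of this point. We get $(b_1,b_2)\to(b_1',b_2')$ with $\iota b_1=\iota b_2$ generic. Then $b_1=b_2$, and so $b_1'=b_2'$. Thus $\iota$ is injective.

Next let $V\subseteq X^m$ be closed, and let $\iota b'$ lie in the Zariski closure of $\iota V$. The set $\iota V$ is constructible by Proposition 3. Choosing a curve through $\iota b'$ and normalizing it, we find $T,\nu,q'$ as in Lemma 13 with $\nu(q)\in\iota V$ for generic $q$. (If $b'\in V$, a constant $\nu$ will do.) The lemma and injectivity give $b\in V$ with $b\to b'$. Hence $b'\in V$.

So $Y=\iota(X)$ is a cofinite subset of $\bar Y$, hence a smooth curve, and $\iota:X^m\to Y^m$ is a homeomorphism for every $m$.

**4. Uniqueness.** Let $\theta:Y_1\to Y_2$ be an isomorphism of the geometries of smooth curves over algebraically closed fields $F_1,F_2$. If $f$ is a nonconstant rational function on $Y_2$, every element of $F_2$ is a difference of two of its values. This interprets $F_2$, together with the coordinate functions of $Y_2$, in the geometry of $Y_2$. Through $\theta$ they are interpreted in $F_1$. By Fact B we may identify the two fields so that $\theta$ is a constructible bijection.

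Up to a finite set, the graph of $\theta$ is an irreducible curve with two generically bijective projections. These are birational in characteristic 0. In characteristic $p$ they are birationally powers of Frobenius [Ha, IV.2.5]. After changing the identification of the fields by a power of Frobenius, $\theta$ agrees with a birational map outside a finite set. We may thus assume that $Y_1,Y_2$ are open in the same $\bar Y$, and that $\theta$ is the identity on a cofinite set $Y_0$.

Let $x\in Y_1$ and $y\in Y_0$. By Riemann–Roch, choose nonconstant $f,g:\bar Y\to\mathbf P^1$ such that $x$ is the only pole of $f$ and $y$ is a pole of $g$. The curve $\Gamma=\{(p,q):f(p)=g(q)\}$ has pure dimension 1 and finite projections, so $(x,y)$ is in the closure of $\Gamma\cap Y_0^2$. By continuity $(\theta x,y)\in\Gamma$. Hence $\theta x$ is a pole of $f$, and $\theta x=x$. So $\theta$ is an isomorphism of curves, and Theorem 1 is proved. ∎

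## Acknowledgment

The preliminary lemmas of §2 and the calculus of specializations in §4 are adapted from Hrushovski and Zilber [HZ2]. The plan of proving purity by degenerating to a union of lines is also theirs [HZ1]. Lemma 10 is the cone argument for weak completeness of projective space, as in [Z, Chapter 4]. Lemma 8 uses Weil's device of generic translation [W]. Lemma 12 is close to the internality theorem of Castle and Hasson [CH, Proposition 4.1]. The picture of colliding points that retain their affine shape comes from Fulton and MacPherson [FM]. The construction of the field by Proposition 1 and steps 2–4 of §5 is, as far as we know, new.
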